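\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Cyclic matrix models for half-liberated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{46L89, 20G42, 16S38}
\keywords{Half-liberation, Matrix model, Noncommutative sphere}

\begin{abstract}
We give a short proof of the theorem of Banica and Bichon that any $K$-symmetric subspace $X\subset S^{N-1}_{\mathbb C,K}$ of the $K$-half-liberated complex sphere has a faithful matrix model $C(X)\to C(T)\rtimes\mathbb Z_K\subset M_K(C(T))$. The proof treats all such $X$ at once, by a dimension count in a GNS representation. The same argument shows that the limit sphere $S^{N-1}_{\mathbb C,\infty^-}$ is the union of the spheres $S^{N-1}_{\mathbb C,K}$.
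\end{abstract}

\maketitle

\section*{Introduction}

A closed subspace $X\subset S^{N-1}_{\mathbb C,+}$ of the free complex sphere is given by a unital $C^*$-algebra $C(X)$, together with generators $z_1,\ldots,z_N$ satisfying the sphere relations:
$$\sum_iz_iz_i^*=\sum_iz_i^*z_i=1$$

When the generators and their adjoints commute, Gelfand's theorem realizes them as functions. The idea of half-liberation is to ask for commutation only between the products $z_{i_1}\cdots z_{i_K}$ and their adjoints, for a fixed $K\geq1$. This defines a sphere $S^{N-1}_{\mathbb C,K}$, whose coordinates one would like to realize as $K\times K$ matrices of functions.

This was achieved by Banica and Bichon \cite{bbi}, following work at $K=2$ in \cite{bic}, \cite{bdu}. Their main theorem \cite[Theorems 5.4, 6.7, 6.8]{bbi} concerns the subspaces $X\subset S^{N-1}_{\mathbb C,K}$ which are stable under multiplication by the $K$-th roots of unity. It provides an explicit compact set $T\subset(S^{N-1}_{\mathbb C})^K$, stable under cyclic permutations, and an embedding:
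$$C(X)\subset C(T)\rtimes\mathbb Z_K\subset M_K(C(T))$$
The images of such maps have been studied recently by Mang \cite{man}, who refers to \cite{bbi} for the embedding theorem itself.

The proof in \cite{bbi} extends the scheme of \cite{bic}. One first derives further commutation relations between the coordinates. These are matched with the equations of the Segre variety, in order to identify the degree $0$ part of $C(S^{N-1}_{\mathbb C,K})$, and this settles the case of the sphere. The subspaces are then reached through a correspondence between graded ideals and ideals of the degree $0$ part which are stable under a certain automorphism.

We show here that it is enough to know that the degree $0$ part is commutative. Any of its characters produces a representation of $C(X)$ on a graded Hilbert space:
$$H=H_0\oplus\ldots\oplus H_{K-1},\qquad\dim H_0=1$$
The two sphere relations force $\dim H_{c+1}=\dim H_c$. So all the summands are lines, and the matrix entries of the $z_i$ form a point of $T$. The further commutation relations, the Segre equations and the correspondence of ideals are no longer needed, and the identification of the degree $0$ part becomes a consequence of the theorem.

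Let us indicate where the ingredients come from. The model, the grading and the device of inserting the sphere relations into a monomial are those of \cite{bbi}, \cite{bic}. The statement of Lemma \ref{lem:words} is contained, for the sphere, in \cite[Propositions 5.1, 5.3]{bbi}, where it is obtained by an induction with six cases. Our proof of it is patterned on Schreier's lemma for the generators of a subgroup. Inducing from the characters of a commutative degree $0$ part is the method of Savchuk and Schm\"udgen \cite{ssc}, and it is known to produce weighted shifts, see \cite[Section 1]{dsa}, and \cite{mey} for the Fell bundle point of view. The dimension count is a form of the familiar trace proof that a unitary matrix is square. We assume no result from these papers: the proof uses only Gelfand's theorem and the GNS construction.

The plan is the following. Section 1 sets up the model, and Section 2 proves that it is faithful. In Section 3 we check that our space $T$ is the one of \cite{bbi}. Sections 4 and 5 contain applications, to the unitary quantum groups and to a question from \cite{bbi} on the limit sphere.

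\section{Cyclic models}

We fix $N,K\geq1$. The algebra $C(S^{N-1}_{\mathbb C,+})$ is the universal $C^*$-algebra for the sphere relations, and an inclusion $Y\subset X$ means that $C(Y)$ is a quotient of $C(X)$. Our spaces are not assumed to be algebraic.

A \emph{monomial} is a product of letters $z_i,z_i^*$, and its \emph{degree} is the number of letters $z_i$ minus the number of letters $z_i^*$. A \emph{word} of length $c$ is a product $z_{i_1}\cdots z_{i_c}$, without adjoints. The notions that we need from \cite{bbi} can be stated as follows:

\begin{definition}
Let $X\subset S^{N-1}_{\mathbb C,+}$.
\begin{enumerate}
\item $X$ is $K$-symmetric if $\alpha_\lambda(z_i)=\lambda z_i$ defines an automorphism of $C(X)$, for each $\lambda$ in the group $\mu_K$ of $K$-th roots of unity.

\item For such an $X$, the algebra $C(X_{1/K-class})$ is the largest quotient of $C(X)$ in which the words of length $K$ generate a commutative $C^*$-algebra.

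\item The $K$-half-liberated sphere is $S^{N-1}_{\mathbb C,K}=(S^{N-1}_{\mathbb C,+})_{1/K-class}$.
\end{enumerate}
\end{definition}

The relations added in (2) are fixed by the $\alpha_\lambda$, so $X_{1/K-class}$ is again $K$-symmetric.

We index the basis $e_c$ of $\mathbb C^K$, and the matrix units $E_{cd}$, by $\mathbb Z_K$. Given $K$ unit vectors $x=(x_0,\ldots,x_{K-1})\in(S^{N-1}_{\mathbb C})^K$, consider the following weighted cyclic shifts:
$$\rho_x(z_i)=\sum_c(x_c)_iE_{c,c+1}$$
They satisfy the sphere relations, and so define a representation $\rho_x$ of $C(S^{N-1}_{\mathbb C,+})$.

\begin{definition}
The model space of $X\subset S^{N-1}_{\mathbb C,+}$ is:
$$T=\left\{x\in(S^{N-1}_{\mathbb C})^K\ \Big|\ \rho_x\text{ factorizes through }C(X)\right\}$$
\end{definition}

For instance the model space of $S^{N-1}_{\mathbb C,K}$ is the whole of $(S^{N-1}_{\mathbb C})^K$, because $\rho_x$ sends the words of length $K$ to diagonal matrices.

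\begin{proposition}\label{prop:model}
The space $T$ is compact, and stable under cyclic permutations. With $\tau(f)(x)=f(x_1,\ldots,x_{K-1},x_0)$ and $f_i(x)=(x_0)_i$, we have a morphism
$$\pi:C(X)\to C(T)\rtimes\mathbb Z_K\subset M_K(C(T)),\qquad z_i\mapsto f_i\otimes\tau$$
whose evaluation at $x\in T$ is $\rho_x$.
\end{proposition}

\begin{proof}
Each map $x\mapsto\rho_x(a)$ is continuous, being a uniform limit of polynomials in $x,\bar x$. Hence $T$ is closed, and $\pi(a)(x)=\rho_x(a)$ defines a morphism $C(X)\to M_K(C(T))$. A cyclic permutation of $x$ conjugates $\rho_x$ by a permutation matrix, so $T$ is stable. Finally, the crossed product sits in $M_K(C(T))$ in the usual way, via $f\otimes\tau^j\mapsto\sum_c\tau^c(f)E_{c,c+j}$, and this sends $f_i\otimes\tau$ to $\pi(z_i)$.
\end{proof}

\section{Faithfulness}

Let $X$ be $K$-symmetric, and set $A=C(X)$. For $c\in\mathbb Z_K$, let $A_c$ be the closed span of the monomials of degree $c$ modulo $K$. The average
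$$\mathbb E=\frac{1}{K}\sum_{\lambda\in\mu_K}\alpha_\lambda$$
is the identity on $A_0$ and vanishes on the other $A_c$. It is thus a positive unital map $A\to A_0$, and it is faithful, since $\mathbb E(a^*a)\geq a^*a/K$.

\begin{lemma}\label{lem:words}
The $C^*$-algebra $A_0$ is generated by the words of length $K$.
\end{lemma}

\begin{proof}
Let $W_c$ be the span of the words of length $c$, with $W_0=\mathbb C1$, and let $B\subset A_0$ be the $C^*$-algebra generated by $W_K$. Products of subspaces will stand for linear spans. Iterating the sphere relations gives $1\in W_cW_c^*$ and $1\in W_c^*W_c$. Hence for $0\leq c\leq K$:
$$W_c^*W_c\subset W_c^*(W_{K-c}^*W_{K-c})W_c=W_K^*W_K\subset B$$
Since $W_c^*z_i^*\subset W_{c+1}^*$, it follows that for $0\leq c<K$:
$$z_iW_cB\subset W_{c+1}B,\qquad z_i^*W_{c+1}B\subset W_c(W_c^*z_i^*W_{c+1})B\subset W_cB$$
Also $W_KB=B$, because $B\subset W_KW_K^*B\subset W_KB\subset B$. So the spaces $B,W_1B,\ldots,W_{K-1}B$ form a cycle, along which left multiplication by $z_i$ moves one step forward, and by $z_i^*$ one step back. A monomial of degree $0$ modulo $K$ therefore sends $1\in B$ into $B$.
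\end{proof}

The key observation is that the representations $\rho_x$ can be recognized from a single homogeneous component:

\begin{lemma}\label{lem:count}
Let $C(S^{N-1}_{\mathbb C,+})$ act on a Hilbert space $H=\bigoplus_{c\in\mathbb Z_K}H_c$, with $z_iH_{c+1}\subset H_c$. If $\dim H_0=1$, then this representation is unitarily equivalent to some $\rho_x$, with $H_0$ corresponding to $\mathbb Ce_0$.
\end{lemma}

\begin{proof}
By orthogonality we have $z_i^*H_c\subset H_{c+1}$. Let $\xi,\eta$ run over orthonormal bases of $H_{c+1},H_c$ respectively. The two sphere relations give, in $[0,\infty]$:
$$\dim H_{c+1}=\sum_{i,\xi}\|z_i\xi\|^2=\sum_{i,\xi,\eta}|\langle z_i\xi,\eta\rangle|^2=\sum_{i,\eta}\|z_i^*\eta\|^2=\dim H_c$$
Thus each $H_c$ is spanned by a unit vector $e_c$. We can then write $z_ie_{c+1}=(x_c)_ie_c$ with $x_c\in\mathbb C^N$, and $\|x_c\|^2=\sum_i\|z_ie_{c+1}\|^2=1$.
\end{proof}

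We can now prove the theorem of Banica and Bichon.

\begin{theorem}\label{thm:main}
For any $K$-symmetric $X\subset S^{N-1}_{\mathbb C,K}$, the morphism
$$\pi:C(X)\to C(T)\rtimes\mathbb Z_K\subset M_K(C(T))$$
is injective.
\end{theorem}

\begin{proof}
Let $\chi$ be a character of $A_0$, and let $H$ be the GNS space of the state $\chi\mathbb E$ of $A$, with cyclic vector $\Omega$. The subspaces $H_c=\overline{A_{-c}\Omega}$ span $H$, and $z_iH_{c+1}\subset H_c$. They are orthogonal, since $\mathbb E(A_d^*A_c)=0$ for $c\neq d$. For $b\in A_0$ with $\chi(b)=0$ we have $\|b\Omega\|^2=\chi(b^*b)=0$, and so $H_0=\mathbb C\Omega$.

By Lemma \ref{lem:count} this representation is some $\rho_x$. It is a representation of $A$, so $x\in T$. Thus for each character $\chi$ there is a point $x\in T$ such that:
\begin{equation}\label{eq:state}
\chi(\mathbb E(a))=\langle\rho_x(a)e_0,e_0\rangle,\qquad\forall a\in A
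\end{equation}

Assume now $\pi(a)=0$. By \eqref{eq:state}, all characters of $A_0$ vanish on $\mathbb E(a^*a)$. Since $X\subset S^{N-1}_{\mathbb C,K}$, Lemma \ref{lem:words} shows that $A_0$ is commutative. Hence $\mathbb E(a^*a)=0$, and $a=0$.
\end{proof}

As in \cite{bbi}, let $C(X^{(K)})$ be the quotient of $C(X)$ by the common kernel of its representations of dimension $\leq K$. We recover the other forms of the result:

\begin{corollary}
The following hold:
\begin{enumerate}
\item The model $C(S^{N-1}_{\mathbb C,K})\to M_K(C((S^{N-1}_{\mathbb C})^K))$ is faithful.

\item If $X\subset S^{N-1}_{\mathbb C,+}$ is $K$-symmetric, then $X_{1/K-class}$ has a faithful $K\times K$ matrix model over a compact, cyclically stable subset of $(S^{N-1}_{\mathbb C})^K$, and $X_{1/K-class}\subset X^{(K)}$.

\item For $N\geq2$, the algebras $C(S^{N-1}_{\mathbb C,K})$, $K\geq1$, are pairwise non-isomorphic.
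\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2) we apply the theorem to $S^{N-1}_{\mathbb C,K}$ and to $X_{1/K-class}$. The inclusion in (2) holds because the kernel of $C(X)\to C(X_{1/K-class})$ is then an intersection of kernels of $K$-dimensional representations.

For (3), take $x_0=(1,0,\ldots,0)$, and $x_c=(0,1,0,\ldots,0)$ for $c\neq0$. The matrices $\rho_x(z_1)=E_{01}$ and $\rho_x(z_1+z_2)=\sum_cE_{c,c+1}$ generate $M_K(\mathbb C)$, so $\rho_x$ is irreducible. On the other hand, the irreducible representations of a $C^*$-subalgebra of $M_K(C(T))$ have dimension $\leq K$, see \cite{dix}. Thus the algebra determines $K$.
\end{proof}

\section{The model space}

In \cite[Theorem 6.7]{bbi} the space $T$ is described in terms of pure tensors, and we deduce here this description. Let $\mathcal P\subset(\mathbb C^N)^{\otimes K}$ be the set of pure tensors of norm $1$, with coordinate functions $r_{i_1\ldots i_K}$. It is the image of the following map:
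$$p:(S^{N-1}_{\mathbb C})^K\to(\mathbb C^N)^{\otimes K},\qquad x\mapsto x_0\otimes\cdots\otimes x_{K-1}$$

\begin{proposition}
Let $A=C(S^{N-1}_{\mathbb C,K})$.
\begin{enumerate}
\item There is an isomorphism $\Phi:C(\mathcal P)\to A_0$, given by $r_{i_1\ldots i_K}\mapsto z_{i_1}\cdots z_{i_K}$.

\item Let $X$ be $K$-symmetric, with $C(X)=A/I$. Set $J=I\cap A_0$, and let $T_0\subset\mathcal P$ be the zero set of $\Phi^{-1}(J)$. Then $T=p^{-1}(T_0)$, and $I$ is generated by $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The matrices in $\rho_x(A_0)$ are diagonal, so $\chi_x(b)=\langle\rho_x(b)e_0,e_0\rangle$ is a character of $A_0$. By \eqref{eq:state} all characters are of this form. We have:
$$\chi_x(z_{i_1}\cdots z_{i_K})=(x_0)_{i_1}\cdots(x_{K-1})_{i_K}=r_{i_1\ldots i_K}(p(x))$$
So the joint spectrum of the generators of $A_0$ is $\mathcal P$, and Gelfand's theorem gives $\Phi$, with $\chi_x(\Phi(f))=f(p(x))$.

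(2) By this formula $p(x)\in T_0$ means $\chi_x(J)=0$, which certainly holds if $x\in T$. Conversely, assume $\chi_x(J)=0$. By symmetry $\mathbb E(I)\subset J$, so for $a\in I$ and $b,d\in A$:
$$\langle\rho_x(a)\rho_x(b)e_0,\rho_x(d)e_0\rangle=\chi_x(\mathbb E(d^*ab))=0$$
The vector $e_0$ is cyclic, since no $x_c$ vanishes. Hence $\rho_x(I)=0$, and $x\in T$.

By Theorem \ref{thm:main} we now have $I=\bigcap_{p(x)\in T_0}\ker\rho_x$, so a $\mu_K$-stable ideal is determined by its intersection with $A_0$. The ideal generated by $J$ is $\mu_K$-stable and meets $A_0$ in $J$, so it equals $I$.
\end{proof}

Observe that $J$ is stable under $\gamma(a)=\sum_iz_iaz_i^*$, because $I$ and $A_0$ are, and that $T_0=p(T)$ is cyclically stable. Thus $J,T_0,T$ are exactly the objects of \cite[Theorem 6.7]{bbi}.

\section{Quantum groups}

In examples, $T$ is found by substituting $\rho_x$ into the equations of $X$. Consider Wang's quantum group $U_N^+$ \cite{wan}, defined by the unitarity of $u=(u_{ij})$ and $\bar u=(u_{ij}^*)$. It is a $K$-symmetric subspace of $S^{N^2-1}_{\mathbb C,+}$, via $z_{ij}=u_{ij}/\sqrt N$. Its subgroup $U_{N,K}^*$ is obtained by making the words of length $K$ in the $u_{ij}$ commute with each other. We recover \cite[Theorem 7.3]{bbi}:

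\begin{theorem}
There is an embedding $C(U_{N,K}^*)\subset C(U_N^K)\rtimes\mathbb Z_K$.
\end{theorem}

\begin{proof}
The words of length $K$ are the entries of the unitary matrix $u^{\otimes K}$. An element commuting with the entries of a unitary matrix commutes with those of its inverse, which are their adjoints. Hence $U_{N,K}^*=(U_N^+)_{1/K-class}$, as noted in \cite{bbi}. Writing $x_c=g_c/\sqrt N$ with $g_c\in M_N(\mathbb C)$, we have:
$$\rho_x(u)=\sum_cg_c\otimes E_{c,c+1},\qquad\rho_x(\bar u)=\sum_c\bar g_c\otimes E_{c+1,c}$$
These matrices are unitary precisely when all the $g_c$ are. Thus $T\simeq U_N^K$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{The limit sphere}

The sphere $S^{N-1}_{\mathbb C,\infty^-}\subset S^{N-1}_{\mathbb C,+}$ is defined by making all monomials of degree $0$ commute. By Lemma \ref{lem:words} it contains every $S^{N-1}_{\mathbb C,K}$, and it is asked in \cite[Section 8]{bbi} whether it is their union. The dimension count applies here as well:

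\begin{theorem}
We have $S^{N-1}_{\mathbb C,\infty^-}=\bigcup_{K\geq1}S^{N-1}_{\mathbb C,K}$, in the sense that the quotient maps $C(S^{N-1}_{\mathbb C,\infty^-})\to C(S^{N-1}_{\mathbb C,K})$ have trivial common kernel.
\end{theorem}

\begin{proof}
Let $A=C(S^{N-1}_{\mathbb C,\infty^-})$, and replace $\mu_K,\mathbb Z_K$ by $\mathbb T,\mathbb Z$ in Section 2. The average $\mathbb E=\int_{\mathbb T}\alpha_\lambda\,d\lambda$ is still faithful, and $A_0$ is now commutative by definition. The proofs of Lemma \ref{lem:count} and of \eqref{eq:state} are unchanged, with $x\in(S^{N-1}_{\mathbb C})^{\mathbb Z}$, and with $\rho_x(z_i)e_{c+1}=(x_c)_ie_c$ on $\ell^2(\mathbb Z)$. So, given $a\neq0$, there is such an $x$ for which the state $\varphi=\langle\rho_x(\cdot)e_0,e_0\rangle$ satisfies $\varphi(a^*a)>0$.

For $K=2n+1$, define $y\in(S^{N-1}_{\mathbb C})^K$ by $y_c=x_c$ for $|c|\leq n$. The state $\varphi_n=\langle\rho_y(\cdot)e_0,e_0\rangle$ of $A$ factorizes through $C(S^{N-1}_{\mathbb C,K})$. It agrees with $\varphi$ on the monomials having at most $n$ letters, since these move $e_0$ only among $e_{-n},\ldots,e_n$. By density we have $\varphi_n\to\varphi$ pointwise on $A$. Thus $\varphi_n(a^*a)>0$ for $n$ large, and the image of $a$ in $C(S^{N-1}_{\mathbb C,2n+1})$ is nonzero.
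\end{proof}

\begin{thebibliography}{99}

\bibitem{bbi}T. Banica and J. Bichon, Matrix models for noncommutative algebraic manifolds, {\em J. Lond. Math. Soc.} {\bf 95} (2017), 519--540, arXiv:1606.01115.

\bibitem{bic}J. Bichon, Half-liberated real spheres and their subspaces, {\em Colloq. Math.} {\bf 144} (2016), 273--287.

\bibitem{bdu}J. Bichon and M. Dubois-Violette, Half-commutative orthogonal Hopf algebras, {\em Pacific J. Math.} {\bf 263} (2013), 13--28.

\bibitem{dix}J. Dixmier, $C^*$-algebras, North-Holland (1977).

\bibitem{dsa}P.A. Dowerk and Y. Savchuk, Induced $*$-representations and $C^*$-envelopes of some quantum $*$-algebras, arXiv:1206.2806.

\bibitem{man}A. Mang, A remark about half-liberations of $\mathbb T$-invariant varieties, preprint 2026, arXiv:2612.29303.

\bibitem{mey}R. Meyer, Representations of $*$-algebras by unbounded operators: $C^*$-hulls, local-global principle, and induction, arXiv:1607.04472.

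\bibitem{ssc}Y. Savchuk and K. Schm\"udgen, Unbounded induced representations of $*$-algebras, {\em Algebr. Represent. Theory} {\bf 16} (2013), 309--376, arXiv:0806.2428.

\bibitem{wan}S. Wang, Free products of compact quantum groups, {\em Comm. Math. Phys.} {\bf 167} (1995), 671--692.

\end{thebibliography}

\end{document}
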